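\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Mbar}{\overline M}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Diamond$\par\medskip}

\begin{document}

\begin{center}
{\LARGE On Fano Fourfolds\\[4pt] with Positive Second Chern Character}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
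\bigskip

\section*{Introduction}

A complex Fano manifold $X$ is called {\em $2$-Fano} if
$\ch_2(X)=\frac12(c_1^2-2c_2)$ has positive degree on every surface in $X$.
Conditions of this kind were introduced by de Jong and Starr \cite{dJS1}, with
the aim of producing rational surfaces in the way that positivity of $c_1$
produces rational curves. Projective spaces of dimension at least two and
quadrics $Q^n$ of dimension at least three are $2$-Fano. Other examples are
scarce, and their classification is one of the main problems of the subject;
see \cite{AC2} and the survey \cite{survey}.

Araujo and Castravet \cite{AC2} settled the problem for $n$-folds of index at
least $n-2$, which includes all threefolds. They did so by going through the
classification of these manifolds. The first case left open is that of
fourfolds of index one, for which no classification exists. In this note we
settle it.

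\begin{theorem}\label{main}
The only $2$-Fano manifolds of dimension four are $\PP^4$ and $Q^4$.
\end{theorem}

Nothing is assumed about the index or the Picard number. The proof is organized
by the least anticanonical degree $d$ of a rational curve through a very general
point. The case $d=2$ can be excluded in every dimension.

\begin{theorem}\label{conics}
A $2$-Fano manifold of dimension at least two carries no free rational curve of
anticanonical degree two. In particular, it is covered by rational surfaces.
\end{theorem}

The main tool is a form of bend-and-break for ruled surfaces: if $\ch_2$ is
positive, such a surface moves while a section and a fibre stay fixed
(Section~2). For $d=3$ we combine this with the fact that $\ch_2$ takes values in
$\frac12\ZZ$, which keeps certain rational curves {\em in the space of curves}
from breaking (Section~3). For $d=4$ we show that the Picard number is one.
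Riemann--Roch and a theorem of Hwang and Mok then leave only the quadric
(Section~4).
\medskip

Let us indicate what we owe to earlier work. Theorem~\ref{main} was known for
index at least two \cite{AC2} and for toric fourfolds \cite{No,Sa}. Rational
surfaces were constructed in \cite{dJS1} and \cite{AC1} under hypotheses that
exclude the case $d=2$. We use the formulas of \cite{dJS2} and \cite{AC1} for the
canonical classes of spaces of rational curves. The choice of a minimal
horizontal curve in Section~2 follows the pattern of \cite{KMM}. The use of a
divisor on which all curves are numerically proportional, in Section~4, comes
from Casagrande and Druel \cite{CD}. The characterization of quadrics by Miyaoka
\cite{Mi}, in the form proved by Dedieu and H\"oring \cite{DH}, requires {\em all}
rational curves to have degree at least $n$. It does not apply here and is not
used.

\section{Spaces of rational curves}

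Let $X$ be a Fano manifold of dimension $n$ and put $H=-K_X$. Degrees of curves
on $X$ are taken with respect to $H$. From now on a {\em free curve} is a map
$f:\PP^1\to X$, birational onto its image, with $f^*T_X$ nef. Since subvarieties
come in countably many families, one that passes through a very general point
belongs to a covering family.

A complete one-parameter family $c$ of one-cycles sweeps out a two-cycle $[S_c]$,
counted with multiplicities. We put
\[
\theta(c)=\ch_2(X)\cdot[S_c],\qquad \kappa(c)=H^2\cdot[S_c].
\]
These numbers are additive and invariant under algebraic equivalence of families,
and $\kappa$ is the degree with respect to an ample class on the Chow variety. If
$X$ is $2$-Fano, then $\theta(c)\in\frac12\ZZ_{\ge0}$, and $\theta(c)>0$ unless
the cycles are constant.

Let $d$ be the least degree of a rational curve through a very general point of
$X$, so that $2\le d\le n+1$. Let $\cK$ be a covering component of
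${\rm RatCurves}^n(X)$ of degree $d$, with universal $\PP^1$-bundle
$\pi:\cU\to\cK$ and evaluation map $e:\cU\to X$. Let $M$ be the normalization of
the closure of $\cK$ in the Chow variety. It has dimension $n+d-3$, contains $\cK$
as an open subset, and is smooth at free curves. A general member of $\cK$ is an
immersion with
$f^*T_X=\cO(2)\oplus\cO(1)^{d-2}\oplus\cO^{n+1-d}$ \cite[II.2, II.3, IV.2]{Ko}.

For general $x\in X$ let $T$ be a connected component of $e^{-1}(x)$. It is a
projective manifold of dimension $d-2$. All its members are immersed at $x$, and
the tangent map $\tau:T\to\PP(T_xX)$ is a finite morphism \cite{Ke}, birational
onto its image \cite[Theorem~1]{HM3}. Put $L=\tau^*\cO(1)$. The $\PP^1$-bundle
$U\to T$ of curves through $x$ has a section $\sigma$ which is contracted to $x$
and has normal bundle $L^{-1}$. Hence on $U$
\begin{equation}\label{cone}
H\equiv d\,\xi,\qquad \xi=\sigma+L,\qquad \xi^2\equiv\xi\cdot L .
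\end{equation}
By \cite[Proposition~1.3]{AC1}, every curve $C\subset T$ satisfies
\begin{equation}\label{KT}
-K_T\cdot C=\theta(C)+\tfrac{d-2}{2}\,L\cdot C .
\end{equation}

We shall apply the following theorem to $X$, to $M$ and to a subvariety of $M$.

\begin{theorem}[{\cite{CMS}}, cf.\ {\cite[Proposition~10]{HM3}}]\label{cms}
Let $Y$ be a normal projective variety of dimension $r$. Suppose that
${\rm RatCurves}^n(Y)$ has a covering component whose members through a general
point form a projective family of dimension $r-1$. Then there is a finite morphism
$\PP^r\to Y$ which is \'etale over the smooth locus of $Y$. If $Y$ is smooth, then
$Y\simeq\PP^r$.
\end{theorem}

We also need the canonical class of a component of the space of stable maps. The
whole space may have other components of excess dimension.

\begin{lemma}\label{adj}
Consider a component of $\Mbar_{0,0}(X,\beta)$, with $H\cdot\beta=d\in\{2,3\}$,
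whose general member is a free curve. Let $Z$ be the coarse space of its
normalization. There is an effective $\QQ$-divisor $D$ on $Z$, disjoint from the
locus of free curves, such that
\[
K_Z+D\sim_\QQ-\Big(\theta+\frac{\kappa}{2d}\Big),
\]
where $\theta$ and $\kappa$ denote the divisor classes $\pi_*f^*\ch_2(X)$ and
$\pi_*f^*H^2$. If some point of $Z$ represents a map with reducible domain, then
$D$ has a coefficient greater than one.
\end{lemma}

\pf
Let $K^{\rm vir}$ be the determinant of the perfect obstruction theory of the stack
$\cM=\Mbar_{0,0}(X,\beta)$, and let $\Delta$ be the boundary, a Cartier divisor on
$\cM$. The formula of de Jong and Starr \cite{dJS2} reads
\[
-K^{\rm vir}=\theta+\frac{\kappa}{2d}+a\Delta,\qquad
a=2-\frac{d-1}{2d}>1 .
\]
Let $\cZ$ be the normalization of our component $\cM_0$. On the locus of free
curves $K^{\rm vir}$ is the canonical bundle. We claim that this identification
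extends to a map $\omega_\cZ\to K^{\rm vir}|_\cZ$.

\'Etale locally, $\cM$ is the zero scheme of functions $s_1,\ldots,s_k$ on a smooth
affine variety $A$, and the obstruction theory is $ds:\cO^k\to\Omega_A$ \cite{BF}.
So $K^{\rm vir}$ is generated by the Poincar\'e residue $\eta$ of
$dx/(s_1\cdots s_k)$, where $dx$ generates $\omega_A$. Add to the $s_i$ general
linear combinations of generators of the square of the ideal of $\cM_0$. This does
not change $\eta$ along $\cM_0$. The new zero scheme $V$ has codimension $k$ outside
$\cM_0$, by Bertini's theorem. Hence $V$ is a complete intersection which has
$\cM_0$ as a generically reduced component, and $\eta$ generates $\omega_V$. The
trace map from $\omega_\cZ$ to $\omega_V$ proves the claim.

Thus $K_\cZ+D'+a\Delta\sim_\QQ-(\theta+\kappa/2d)$ with $D'$ effective. Now pass to
the coarse space. A prime divisor along which $\cZ\to Z$ has ramification index $m$
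receives a coefficient at least $1-1/m$. If it lies in $\Delta$, the coefficient is
at least $1-1/m+a/m>1$.
\qed

\section{Subvarieties with trivial normal bundle}

The aim of this section is the following statement.

\begin{prop}\label{leaves}
Let $\Lambda$ be $\PP^1$, $\PP^2$ or $Q^3$, and let $X$ be a $2$-Fano manifold with
$\dim X>\dim\Lambda$. Then $X$ is not covered by the images of morphisms
$g:\Lambda\to X$ with $g^*K_X=K_\Lambda$.
\end{prop}

Write $\Mbar_{0,1}$ for the coarse space of one-pointed stable maps of a fixed class
of degree $d\in\{2,3\}$, and $\ev:\Mbar_{0,1}\to X$ for the evaluation map. Let
$c:\PP^1\to\Mbar_{0,1}$ be a family whose general member is a free curve. Its
{\em model} is the minimal resolution $S$ of the normalization of the surface which
the general members sweep out in $\PP^1\times X$. It comes with a ruling
$S\to\PP^1$, whose fibre class we call $F$, and a morphism $f:S\to X$. The marked
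points give a section $\sigma$. No $(-1)$-curve in a fibre is contracted by $f$. We
write $H$ also for $f^*H$.

\begin{lemma}\label{break}
Let $X$ be $2$-Fano. Suppose that the cycles of $c$ are not constant and that
$\sigma^2\le0$. Put $\gamma=\ev\circ c$ and let $t_0\in\PP^1$ be general. Then there
are a morphism $c_1:\PP^1\to\Mbar_{0,1}$ and an effective sum $R$ of rational curves
in $\Mbar_{0,1}$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $\theta(c)=\theta(c_1)+\theta(R)$ and $\kappa(c)=\kappa(c_1)+\kappa(R)$.
\item[\rm(b)] For general $t$, the points $c(t)$ and $c_1(t)$ lie in the same
connected component of $\ev^{-1}(\gamma(t))$.
\item[\rm(c)] Some component of $R$ passes through $c(t_0)$, lies in
$\ev^{-1}(\gamma(t_0))$, and has non-constant cycles.
\end{enumerate}
\end{lemma}

\pf
Every singular fibre contains a $(-1)$-curve disjoint from $\sigma$. So $S$ is
obtained from the Hirzebruch surface $\FF_k$, $k=-\sigma^2$, by $b\ge0$ blow-ups away
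from $\sigma$. Let $E_1,\ldots,E_b$ be the total transforms of the exceptional
curves. Each $F-E_j$ is effective, so $i_j=H\cdot E_j\le d$. Let $F_0$ be the fibre
over $t_0$ and put $\Gamma=\sigma+F_0$. Then
\[
-\tfrac12K_S-\Gamma\equiv\tfrac k2F-\tfrac12\sum E_j,\qquad \chi(\cO_S(-\Gamma))=0 .
\]
By Riemann--Roch,
\[
\chi\big(f^*T_X(-\Gamma)\big)=\theta(c)+\tfrac{dk}{2}-\tfrac12\sum i_j .
\]
Moreover $H^2(f^*T_X(-\Gamma))=0$, because the Serre dual bundle is negative on a
general fibre.

Let the $b$ centres move, away from $\Gamma$. This gives a smooth family of surfaces
$S_p$ over a smooth base of dimension $2b$. Consider the pairs $(p,f')$, where
$f':S_p\to X$ agrees with $f$ on $\Gamma$. Near the given pair they form a scheme of
dimension at least $\chi(f^*T_X(-\Gamma))+2b$ \cite[Proposition~2]{Mo},
\cite[I.2.17]{Ko}. Each pair defines a family $c'$ with $\ev\circ c'=\gamma$ and
$c'(t_0)=c(t_0)$, and with the same $\theta$ and $\kappa$ as $c$.

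Suppose that $c'=c$. Then $S_p$ dominates the model $S$ and has the same Picard
number, so $S_p\simeq S$. There are only finitely many ways to contract $S$ to
$\FF_k$ over $\PP^1$. Hence the pairs with $c'=c$ form finitely many orbits of the
group of automorphisms of $\FF_k$ over $\PP^1$ that fix $\Gamma$ pointwise. This
group has dimension $k$, and
\[
\chi\big(f^*T_X(-\Gamma)\big)+2b-k
=\theta(c)+\tfrac{d-2}{2}\,k+\sum\Big(2-\tfrac{i_j}{2}\Big)>0 .
\]
So $c$ belongs to a non-constant family of such $c'$ over an irreducible curve.

Let $B$ be a smooth completion of this curve. We obtain a rational map
$\PP^1\times B\dashrightarrow\Mbar_{0,1}$ which contracts $\{t_0\}\times B$ and whose
composition with $\ev$ is $\gamma\circ{\rm pr}_1$. By the rigidity lemma it is
undefined at some point $(t_0,s_0)$. Resolve the map. The fibre over $s_0$ consists
of the strict transform of $\PP^1$, which gives $c_1$, and of exceptional curves,
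which give $R$. Now (a) is clear, and (b) follows by looking at the image of
$\{t\}\times B$. The exceptional curves over $(t_0,s_0)$ have a connected image of
dimension one, which contains $c(t_0)$ and lies in $\ev^{-1}(\gamma(t_0))$. Near
$c(t_0)$ only finitely many points of this fibre have the same cycle as $c(t_0)$.
This proves (c).
\qed

\noindent{\em Proof of Proposition~\ref{leaves}.}
Suppose the contrary. The maps $g$ are finite, so there is a smooth irreducible
variety $B$ of dimension $n-\dim\Lambda>0$ and a dominant morphism
$G:\Lambda\times B\to X$ whose restrictions to the fibres are such maps. The Jacobian
of $G$ is a section of a line bundle which is trivial on these fibres. After
shrinking $B$ we may therefore assume that $G$ is \'etale.

The image of a line in some $\Lambda\times\{b\}$ will be called a {\em good} curve.
It is a free curve of degree $d=2$ if $\Lambda=\PP^1$, and of degree $d=3$ otherwise.
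Let $\Lambda^*$ be the variety of lines on $\Lambda$. The map from $\Lambda^*\times B$
to the space of stable maps is \'etale. Let $Z$ be the variety attached by
Lemma~\ref{adj} to the component containing the image. Let $Z^0\subset Z$ be the open
set of good curves, and let $Y_b\subset Z^0$ be the image of $\Lambda^*\times\{b\}$, a
projective variety.

The lines through a point of $\Lambda\times\{b\}$ form a point or a $\PP^1$. Their
image in $\Mbar_{0,1}$ is open and closed in a fibre of $\ev$, so it is a connected
component of that fibre. Any two lines on $\Lambda$ are joined by a chain of such
families. It follows that $Y_b$ and $Y_{b'}$ are either equal or disjoint.

On $Z$ the class $\theta$ is nef, and $\kappa$ is nef and big. So we can write
$\theta+\kappa/2d\sim_\QQ A+N$ with $A$ ample and $N$ effective, where $N$ is so small
that $(Z,D+N)$ is klt along $Z^0$. Then $-(K_Z+D+N)$ is ample. By the theorem of Hacon
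and McKernan \cite[Theorem~1.2]{HMcK}, $Z$ is rationally chain connected modulo the
non-klt locus of this pair. That locus is disjoint from $Y_b$, and $Y_b\ne Z$. Hence
some rational curve meets $Y_b$ and is not contained in it.

Call $c:\PP^1\to\Mbar_{0,1}$ {\em admissible} if its general member is good and its
members do not all lie in a single $Y_b$. The curve just found lifts to an admissible
$c$ by Tsen's theorem. Choose $c$ admissible with $\gamma=\ev\circ c$ of least degree,
and subject to this with $\kappa(c)$ least. Let $S$ and $\sigma$ be as above.

If $\sigma^2\ge1$, then $h^0(\sigma)\ge3$, so $\sigma-F$ is effective. Its horizontal
component is a section of degree at most $H\cdot\sigma-d$, contrary to the choice of
$c$. So $\sigma^2\le0$, and Lemma~\ref{break} applies. If $d=2$, the point $c(t_0)$ is
isolated in its fibre of $\ev$, which contradicts (c). If $d=3$, then (b) shows that
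for general $t$ the curve $c_1(t)$ is good and lies in the same $Y_b$ as $c(t)$. So
$c_1$ is admissible and $\ev\circ c_1=\gamma$. But $\kappa(c_1)<\kappa(c)$ by (a) and
(c), again contrary to the choice of $c$.
\qed

\noindent{\em Proof of Theorem~\ref{conics}.}
The deformations of a free curve of degree two cover $X$, so the first assertion is
the case $\Lambda=\PP^1$ of the proposition. Thus $d\ge3$ and $\dim T>0$. By
(\ref{KT}), $-K_T$ is the sum of a nef and an ample class, so $T$ contains a rational
curve. Its members sweep out a rational surface through $x$.
\qed

\section{Curves of degree three}

\begin{prop}\label{three}
There is no $2$-Fano fourfold with $d=3$.
\end{prop}

For the rest of this section let $X$ be such a fourfold. Then $M$ is a fourfold and
$T$ is a curve. Put $\delta=\deg L$. Formulas (\ref{cone}) and (\ref{KT}) give
\[
T\simeq\PP^1,\qquad \delta\in\{1,2,3\},\qquad
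\theta(T)=2-\tfrac\delta2,\qquad \kappa(T)=9\delta .
\]
The map $\pi$ immerses $T$ into the locus of free curves in $M$, and these curves $T$
cover $M$. Since $-K_\cU\cdot T=2$ and $K_{\cU/\cK}\cdot T=\delta$, we have
$-K_M\cdot T=\delta+2$.

\begin{lemma}\label{noP4}
There is no finite morphism $\PP^4\to M$ which is \'etale over the smooth locus of $M$.
\end{lemma}

\pf
Suppose there is one. Then $M$ is $\QQ$-factorial and klt, of Picard number one
\cite[5.16, 5.20]{KM}. Let $Z$ and $D$ be as in Lemma~\ref{adj}, for the component
corresponding to $\cK$, and let $\nu:Z\to M$ be the birational morphism which sends a
stable map to its cycle. The effective divisor $\nu_*D$ is disjoint from $T$, so it is
zero. The class $K_Z+D$ is numerically trivial on the fibres of $\nu$. By the negativity
lemma, $K_Z+D=\nu^*K_M$. As $M$ is klt, all coefficients of $D$ are less than one. By
Lemma~\ref{adj}, every map in $Z$ has smooth domain.

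A map in $Z$ is therefore either birational onto its image, or a triple cover of a curve
of degree one. The triple covers $\PP^1\to\PP^1$ form the complement of the resultant
hypersurface in $\PP^7$, and their quotient by ${\rm SL}_2$ is affine. Hence $\nu$ is
finite, and so it is an isomorphism.

The universal curve over the stack $\cZ$ is a $\PP^1$-bundle $\pi$. The rational
cohomology of $\cZ$ is that of $M$. It injects into that of $\PP^4$, so it is generated
by an ample class $h$. Put $\zeta=-\frac32K_\pi$. Then
\[
H=\zeta+a\,\pi^*h,\qquad \zeta^2=u\,\pi^*h^2
\]
with $a,u\in\QQ$. Here $a\neq0$, because $\kappa=\pi_*H^2=6ah$ is ample. But $H^5=0$ on
$X$, so
\[
0=\pi_*H^5=3\,(5a^4+10a^2u+u^2)\,h^4 .
\]
The polynomial $t^2+10t+5$ has no rational root, a contradiction.
\qed

\begin{lemma}\label{half}
Every rational curve $C\subset M$ through a very general point has $\theta(C)\ge1$.
\end{lemma}

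\pf
Suppose that $\theta(C)=\frac12$. Then no deformation of $C$ can break. So every
component of ${\rm RatCurves}^n(M)$ through $C$ is projective, and it covers $M$. By
bend-and-break its dimension is at most six. Dimension six is excluded by
Theorem~\ref{cms} and Lemma~\ref{noP4}. So $C$ moves in at most five parameters.

Let $f:S\to X$ be the model of the family of curves over the normalization of $C$, and
put $b=8-K_S^2$. The map $f$ is generically an immersion; let $N_f$ be the cokernel of
$df$. As in Lemma~\ref{break} we have $H^2(f^*T_X)=0$, and hence $H^2(N_f)=0$. So the
pair $(S,f)$ has a universal deformation of dimension at least
\[
\chi(N_f)=\chi(f^*T_X)-\chi(T_S)=\theta(C)-\tfrac12H\cdot K_S+2b-2
\]
(see \cite{Ho}, \cite[3.4.2]{Se}).

The ruling deforms, so a nearby pair $(S',f')$ defines a rational curve $C'\subset M$.
The surface $S'$ is the model of $C'$. Indeed, an $H$-trivial $(-1)$-curve in a fibre of
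$S'$ would specialize to an effective sum of $H$-trivial fibre components of $S$, and all
of these have non-negative $K_S$-degree. Thus $C'$ determines the pair, and
$\chi(N_f)\le5$. As $\chi(N_f)$ is an integer, we conclude that
\begin{equation}\label{bound}
H\cdot K_S\ \mbox{ is odd},\qquad -H\cdot K_S+4b\le13 .
\end{equation}

A singular fibre contains either two $(-1)$-curves or a multiple one. Since $H\cdot F=3$,
it contains a $(-1)$-curve of degree at most one. Contracting such curves one after
another, we arrive at a surface $\FF_k$. On it $H$ has a nef direct image
$H'=3\sigma+mF$, where $\sigma^2=-k$ and $m\ge3k$. We get
\[
-H\cdot K_S+4b\ \ge\ -H'\cdot K_{\FF_k}+3b\ =\ 2m-3k+6+3b .
\]
The surface $S$ passes through a very general point of $X$, so rational curves which
cover it have degree at least three. In particular $m\ge3$ if $k=0$. Hence $2m-3k+6\ge9$,
and this number is at least $12$ unless $k=1$.

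By (\ref{bound}) it follows that $b\le1$. If $b=1$, then $k=1$ and $m=3$, so $H'$ is the
pull-back of $\cO_{\PP^2}(3)$. The contracted curve has degree one, and its image does
not lie on $\sigma$ because $H$ is nef. The lines through this image then have degree two
on $S$, which is impossible. So $b=0$, and $k=1$ by parity. If $m=3$, then $f$ factors
through a morphism $g:\PP^2\to X$ with $g^*K_X=K_{\PP^2}$. This contradicts
Proposition~\ref{leaves}. We have shown:
\begin{quote}
For every rational curve with $\theta=\frac12$ through a very general point of $M$, the
model is $\FF_1$ and $H$ is ample on it.
\end{quote}

Now mark the family $C$ by the negative section of $\FF_1$, and apply Lemma~\ref{break}
with $t_0$ very general. By (a) and (c) there is a rational curve with $\theta=\frac12$
through a very general point of $M$, all of whose members pass through one point of $X$.
Its model contains a curve which is contracted to that point. This contradicts the
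ampleness of $H$.
\qed

\noindent{\em Proof of Proposition~\ref{three}.}
If $\delta=1$, then $U\simeq\FF_1$ maps to $X$ through a morphism $g:\PP^2\to X$ with
$g^*K_X=K_{\PP^2}$, contrary to Proposition~\ref{leaves}. If $\delta=3$, then
$\theta(T)=\frac12$, contrary to Lemma~\ref{half}. So $\delta=2$, and $\tau(T)$ is a
smooth conic. We shall construct a morphism $g:Q^3\to X$ through $x$ with
$g^*K_X=K_{Q^3}$. This will contradict Proposition~\ref{leaves} once more.

\medskip
\noindent{\em Step 1: a foliation on $M$.}
Near $x$ the conics $\tau(T)$ span a holomorphic distribution $W$ of rank three. It is
integrable, by the argument of \cite[Proposition~9]{HM1}. Indeed, the surfaces swept out
by the curves $T$ are integral surfaces of $W$, and their tangent planes at general
points are the tangent planes to the cones over the conics. These planes span
$\bigwedge^2W$, so the Frobenius bracket vanishes.

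The preimages of these spans under $de$ form an integrable algebraic distribution of rank
four on an open subset of $\cU$. It contains the tangent directions of the fibres of
$\pi$. So it descends to a foliation $\cR$ of rank three on $M$. This foliation is regular
along $T$, and its normal bundle is trivial on $T$.

Let $\cT$ be the component of ${\rm RatCurves}^n(M)$ containing the general $T$. It has
dimension five, because $T$ is free and $-K_M\cdot T=4$. A small deformation of $T$ is
tangent to $\cR$, since its tangent bundle $\cO(2)$ has no non-zero map to a line bundle of
degree zero. As $\theta(T)=1$, Lemma~\ref{half} shows that the members of $\cT$ through a
general point of $M$ form a projective family, of dimension two. By bend-and-break they
sweep out a threefold. This threefold is tangent to $\cR$, so it is the closure of a leaf.

Let $Y$ be the normalization of the closure of a general leaf. Theorem~\ref{cms} gives a
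finite morphism $\PP^3\to Y$ which is \'etale over the smooth locus. Let
$\varphi:\PP^3\to M$ be the composite. A general curve $T$ in the leaf lies in the smooth
locus of $Y$ and has $-K_Y\cdot T=4$. So it lifts to a line in $\PP^3$. Consequently
$\kappa(\varphi_*C)=18$ for every line $C\subset\PP^3$.

\medskip
\noindent{\em Step 2: a rational map from the quadric.}
Let $P$ be the pull-back of $\cU$ to a dense open subset of $\PP^3$. Through a general
point of $P$ passes one lifted curve $T$, and it projects to a line in $\PP^3$. These lines
form a threefold $Q\subset{\rm Gr}(2,4)$.

Let $F$ be the fibre of $P$ over a general point $m\in\PP^3$. The line bundle $T_{\cU/X}$ has
degree $2-3=-1$ on $F$. As the curve $\varphi(m)$ is immersed, $d\pi$ embeds this line bundle
into the trivial bundle with fibre $T_m\PP^3$. So the points of $F$ correspond bijectively to
the lines of a pencil through $m$. It follows that $P$ is birational to the incidence variety
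of $Q$, and that the lines of $Q$ through $m$ form exactly one pencil $F_m$. Hence $Q$ is a
hyperplane section of ${\rm Gr}(2,4)$.

The evaluation map is constant on the curves $T$. So it induces a generically finite rational
map $g:Q\dashrightarrow X$, which maps a general line $F_m\subset Q$ onto the curve
$\varphi(m)$. If $Q$ were singular, it would consist of the lines meeting a fixed line. Then
the $F_m$ through a general point of $Q$ would lie in a plane, and $\tau(T)$ would be a line.
So $Q\simeq Q^3$.

\medskip
\noindent{\em Step 3: $g$ is a morphism.}
Let $h$ be the hyperplane class of $Q$, and let $lH$ be very ample. A general line $F_m$ avoids
the indeterminacy locus and has an image of degree three. So $g$ is given by a linear subsystem
of $|3lh|$ without fixed components.

Let $z\in Q$, and view it as a line in $\PP^3$. Choose a line $C\notin Q$ which meets $z$ and
passes through a general point of $\PP^3$. The lines $F_m$, $m\in C$, form one ruling of a smooth
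quadric surface $\Sigma\subset Q$ containing $z$. On a resolution of $g|_\Sigma$ write
$H=3h-E$, where $lE$ is the base divisor of the restricted linear system. The general $F_m$ avoids
the base locus, so $E$ is effective and contained in fibres of the ruling. Therefore
\[
18=\kappa(\varphi_*C)=(3h-E)^2=18-6\,h\cdot E+E^2 .
\]
Since $h\cdot E\ge0$ and $E^2\le0$, both terms vanish. The first condition says that $E$ is
exceptional over $\Sigma$, and then the second gives $E=0$. So $z$ is not a base point. Thus $g$
is a morphism with $g^*H=3h=-K_Q$, as required.
\qed

\begin{rem}\rm
The quintic del Pezzo fourfold, a linear section of ${\rm Gr}(2,5)$, has $d=3$ and $\delta=3$.
Its second Chern character is $\frac12(\sigma_2-\sigma_{1,1})$. This is positive on the cones $U$
but negative on some of the planes contained in the fourfold. So the proposition does not follow
from (\ref{KT}) alone.
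\end{rem}

\section{Curves of degree four}

Let $X$ be a $2$-Fano fourfold with $d=4$. Then $T$ is a surface. By (\ref{KT}), the class
$\theta=-K_T-L$ is positive on all curves. So $T$ is a del Pezzo surface without $(-1)$-curves, and
$(T,L)$ is one of
\[
(\PP^2,\cO(1)),\qquad(\PP^2,\cO(2)),\qquad(\PP^1\times\PP^1,\cO(1,1)).
\]
By bend-and-break the image of $U$ in $X$ is a prime divisor $D$. Let $F$ be a general member of
$\cK$. Every curve in $D$ is numerically a positive multiple of $F$, because a divisor class on $X$
is trivial on $\sigma$ and hence pulls back to a multiple of $\xi$. In particular $D$ is nef.

\begin{lemma}\label{rho}
$X$ has Picard number one.
\end{lemma}

\pf
Choose an extremal ray $R$ with $D\cdot R>0$. Suppose first that $F\in R$. Then the contraction of
$R$ is of fibre type, contracts $D$ to a point, and each of its fibres meets $D$. So it maps $X$ to
a point, and we are done.

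Suppose that $F\notin R$. Then each non-trivial fibre of the contraction meets $D$ in a non-empty
finite set, so it has dimension one. By \cite[Theorem~1.2]{Wi} the contraction is a conic bundle or
the blow-up of a smooth surface in a smooth fourfold. Conic bundles are excluded by
Theorem~\ref{conics}. So let $E$ be the exceptional divisor, and let $S$ be the ruled surface obtained
by pulling back $E$ to the normalization of a curve in the centre. The relative canonical class of a
ruled surface has square zero. Therefore
\[
E^2\cdot S=2\,\ch_2(X)\cdot S>0 .
\]
Since $-E$ is positive on the fibres of $S$, it is big on $S$. The divisor $D|_S$ is nef and non-zero,
so $E\cdot D\cdot S<0$. But $D\cdot S$ is an effective cycle in $D$, hence a positive multiple of $F$,
and $E\cdot F\ge0$. This is a contradiction.
\qed

\begin{lemma}\label{rr}
$(T,L)\simeq(\PP^1\times\PP^1,\cO(1,1))$.
\end{lemma}

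\pf
By Lemma~\ref{rho}, $e_*[U]\equiv\frac j4H$, where $j=e_*[U]\cdot F$ is a positive integer. The
pull-back of $\ch_2(X)$ to $U$ vanishes on $\sigma$, so it equals $\xi\cdot\theta$. With (\ref{cone})
we obtain $H^3\cdot U=64L^2$ and $\ch_2(X)\cdot H\cdot U=4\,\theta\cdot L$. Hence
\[
j\,H^4=256\,L^2,\qquad
r:=\frac{\ch_2(X)\cdot H^2}{H^4}=\frac{\theta\cdot L}{16\,L^2}.
\]
Riemann--Roch gives
\[
\chi(X,H)-1=\frac{2H^4+c_2(X)\cdot H^2}{12}=\frac{5-2r}{24}\,H^4 .
\]
For $(\PP^2,\cO(1))$ we have $r=\frac18$, and the right-hand side is $\frac{19}{96}H^4$. For
$(\PP^2,\cO(2))$ we have $r=\frac1{32}$, and it is $\frac{79}{384}H^4$. In both cases $H^4$ must be
divisible by three. But $H^4$ divides $1024$.
\qed

To recognize the quadric we use the Cartan--Fubini extension theorem of Hwang and Mok
\cite[Theorem~1.2]{HM2}, in the following special case. Let $X$ be a Fano fourfold of Picard number one
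with $d=4$. Suppose that a biholomorphism from a connected open subset of $Q^4$ to an open subset of $X$
takes the tangent directions of lines onto an irreducible component of the variety of tangent directions
of members of $\cK$. Then it extends to an isomorphism $Q^4\to X$.
\medskip

\noindent{\em Proof of Theorem~\ref{main}.}
Both $\PP^4$ and $Q^4$ are $2$-Fano, with $\ch_2=\frac52h^2$ and $\ch_2=h^2$ respectively, where $h$ is
the hyperplane class. Conversely, let $X$ be a $2$-Fano fourfold. By Theorem~\ref{conics} and
Proposition~\ref{three} we have $d\ge4$. If $d=5$, then $X\simeq\PP^4$ by Theorem~\ref{cms}.

Let $d=4$. By Lemma~\ref{rr} and the birationality of $\tau$, the surface $\tau(T)$ is a smooth quadric.
Following this component over a small neighbourhood $V$ of $x$, we obtain a holomorphic conformal structure
on $V$. Let $y\in V$, and let $\ell$ be a line on the quadric at $y$. The curves parametrized by $\ell$ form
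a surface $\FF_1$ whose negative section is contracted to $y$. This gives a morphism $\PP^2\to X$ which is an
immersion at the vertex, with tangent plane $\ell$. The lines through a nearby point of $\PP^2$ map to nearby
members of $\cK$, so their tangent directions are null. Thus the image is a totally null surface near $y$.

So every null plane, of either ruling, is tangent to a totally null surface. By Penrose's criterion
\cite{Pe,LB} both halves of the Weyl tensor vanish, and the conformal structure is locally isomorphic to that
of $Q^4$. Since $X$ has Picard number one, the extension theorem gives $X\simeq Q^4$.
\qed

\begin{rem}\rm
Sections~1 and~2 hold in every dimension, while Sections~3 and~4 use $n=4$ in an essential way. The adjoint
variety of $G_2$ is a $2$-Fano fivefold with $d=3$ \cite{AC2}, so Proposition~\ref{three} does not extend to
dimension five. We do not classify $2$-Fano fivefolds, and we do not decide whether $2$-Fano manifolds of
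arbitrary dimension have Picard number one.
\end{rem}

\end{document}
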